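\documentclass[leqno,11pt]{amsart}

\usepackage{palatino}
\usepackage{amssymb,amsmath,amsthm,enumerate,slashed}
\usepackage[T1]{fontenc}
\usepackage[colorlinks=true,linkcolor=blue,citecolor=blue]{hyperref}

\newcommand{\Z}{\mathbb{Z}}
\newcommand{\R}{\mathbb{R}}
\newcommand{\C}{\mathbb{C}}
\newcommand{\fg}{\mathfrak{g}}
\newcommand{\fk}{\mathfrak{k}}
\newcommand{\fs}{\mathfrak{s}}
\newcommand{\fa}{\mathfrak{a}}
\newcommand{\fm}{\mathfrak{m}}
\newcommand{\ft}{\mathfrak{t}}
\newcommand{\fl}{\mathfrak{l}}
\newcommand{\fu}{\mathfrak{u}}
\newcommand{\fv}{\mathfrak{v}}
\newcommand{\fz}{\mathfrak{z}}
\newcommand{\fh}{\mathfrak{h}}
\newcommand{\cH}{\mathcal{H}}
\newcommand{\cN}{\mathcal{N}}
\newcommand{\cA}{\mathcal{A}}
\newcommand{\cD}{\mathcal{D}}
\newcommand{\cO}{\mathcal{O}}
\newcommand{\Compact}{\mathfrak{K}}
\newcommand{\Dirac}{\slashed{D}}
\newcommand{\tW}{\widetilde{W}}
\newcommand{\gen}{\mathrm{gen}}
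\DeclareMathOperator{\Ad}{Ad}
\DeclareMathOperator{\ad}{ad}
\DeclareMathOperator{\Ind}{Ind}
\DeclareMathOperator{\Hom}{Hom}
\DeclareMathOperator{\End}{End}
\DeclareMathOperator{\Cliff}{Cliff}
\DeclareMathOperator{\Index}{Index}
\DeclareMathOperator{\Bott}{Bott}
\DeclareMathOperator{\Mod}{Mod}

\swapnumbers
\numberwithin{equation}{section}
\theoremstyle{plain}
\newtheorem*{theorem*}{Theorem}
\newtheorem{theorem}[equation]{Theorem}
\newtheorem{lemma}[equation]{Lemma}
\newtheorem{proposition}[equation]{Proposition}
\newtheorem{corollary}[equation]{Corollary}
\theoremstyle{definition}
\newtheorem{definition}[equation]{Definition}
\newtheorem{example}[equation]{Example}
\newtheorem{remark}[equation]{Remark}

\title[Connes-Kasparov as an Equivalence of Categories]{The Connes-Kasparov Isomorphism as an Equivalence of Categories:\\ The Matching Theorem for Nonlinear and Disconnected Reductive Groups}
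\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}

\begin{abstract}
Clare, Higson, Song and Tang showed that for a connected linear real reductive group the Connes-Kasparov isomorphism comes from a bijection between irreducible spin modules and essential components of the tempered dual. We remove both connectedness and linearity, and we strengthen the bijection to an equivalence of categories. The kernel of the Dirac operator identifies spin modules for a maximal compact subgroup with projective spin modules for the $R$-groups of the essential principal series, and it carries the index of each Dirac operator to the corresponding Atiyah-Bott-Shapiro class. The bijection survives for all connected groups. It fails for disconnected ones, where the $K$-theory of a single component can have arbitrarily large rank. The proof uses neither Vogan's classification nor any previously known case of the Connes-Kasparov isomorphism.
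\end{abstract}

\maketitle

\section{Introduction}

Let $G$ be a real reductive group, with maximal compact subgroup $K$ and Cartan decomposition $\fg=\fk\oplus\fs$. A \emph{spin module} is a graded representation $S$ of $K$ with a compatible action of the Clifford algebra of $\fs$. It determines a Dirac operator $\Dirac_S$ on $G/K$, and this operator has an index in the $K$-theory of the reduced $C^*$-algebra $C^*_r(G)$. The Connes-Kasparov isomorphism says that these indices generate the $K$-theory, subject only to the evident relations. Lafforgue proved it for reductive groups \cite{Laf02}, and Chabert, Echterhoff and Nest proved it for all almost connected groups \cite{CEN03}.

Those proofs do not say where in the tempered dual a given index is located. For connected linear groups that question was answered by Clare, Higson, Song and Tang \cite{CHST24,CHS24}, who completed and refined an outline of Wassermann \cite{Was87}. The components of the tempered dual are labelled by pairs $(P,\sigma)$ consisting of a parabolic subgroup $P=MAN$ and a discrete series representation of $M$. A component is \emph{essential} if its Knapp-Stein intertwining group $W_\sigma$ equals its $R$-group. Their \emph{matching theorem} is a bijection between essential components and irreducible spin modules, under which each index generates the $K$-theory of the corresponding component. The proof relies on Vogan's classification \cite{Vog81} and on Knapp's theorem that $R$-groups are elementary abelian \cite{Kna82}, both in the setting of linear groups. The representation-theoretic treatments of the Connes-Kasparov isomorphism by Afgoustidis \cite{Afg19} and by Bradd, Higson and Yuncken \cite{BHY24} also concern linear groups.

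In this paper we find the form that the matching theorem takes for an arbitrary real reductive group. In general $W_\sigma$ acts on the principal series only projectively, through a central extension $\tW_\sigma$ by the circle. Write $\cN_\sigma(S)$ for the kernel of the Dirac operator at the base point of the $(P,\sigma)$-principal series. The group $\tW_\sigma$ acts on this space. The Dirac operators at the other points $\varphi\in\fa^*$ of the series act on it too, and they satisfy the Clifford relations. So $\cN_\sigma(S)$ is again a spin module, now for $(\tW_\sigma,\fa^*)$.

\begin{theorem*}
Let $G$ be a Lie group with finitely many components. Assume that $\fg$ is reductive, and that the analytic subgroup with Lie algebra $[\fg,\fg]$ has finite center.
\begin{enumerate}[\rm (i)]
\item The functor $\cN_\sigma$ is nonzero if and only if $(P,\sigma)$ is essential.
\item The functor $S\mapsto(\cN_\sigma(S))_{[P,\sigma]}$ is an equivalence from the category of spin modules for $(K,\fs)$ to the direct sum, over all essential classes $[P,\sigma]$, of the categories of genuine spin modules for $(\tW_\sigma,\fa^*)$.
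\item The index of $\Dirac_S$ is the sum of the Atiyah-Bott-Shapiro classes of the modules $\cN_\sigma(S)$. The Connes-Kasparov map is therefore an isomorphism in both degrees.
\end{enumerate}
\end{theorem*}

See Theorems~\ref{thm-matching} and \ref{thm-ck}. It follows that the index of each indecomposable Dirac operator lies on a single connected component of the tempered dual, and that the indices which lie on a given component form a basis for its $K$-theory (Corollary~\ref{cor-components}). When $G$ is connected, linear or not, there is exactly one such index for each essential component (Theorem~\ref{thm-connected}). When $G$ is disconnected there may be arbitrarily many, even if $G$ is the group of real points of a connected algebraic group (Example~\ref{ex-rank-two}). So a bijection with components cannot hold in general, and (ii) is what replaces it.

The proof has three steps. For connected $G$ we compute $\cN_\sigma(S)$ by comparing the largest eigenvalue of the Harish-Chandra parameter of $\sigma$ on $S$ with the lowest $K$-type of $\sigma$. We then show that the conditions for this space to be nonzero are the conditions for the Plancherel density to be nonzero at $\varphi=0$. Finally we pass to disconnected groups by Mackey's argument. The last step is short because the statement being extended is an equivalence of categories.

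The isomorphism of $K$-theory groups in (iii) is of course not new. The new assertions are the equivalence (ii), which as far as we know has not been stated even for connected linear groups, and the matching of indices with components beyond that case. Several ingredients come from earlier work. Sections~\ref{sec-induction} and \ref{sec-k-theory} adapt arguments of \cite{Was87,CCH16,CHST24}, together with the treatment of cocycles by Clare and Crisp \cite{CC26}. The decomposition in Lemma~\ref{lem-centralizer} is from \cite{CHS24}. Tempered representations with nonzero Dirac cohomology were classified by Dong and Huang \cite{DH15} using cohomological induction, and Proposition~\ref{prop-kernel} overlaps with their results. Our direct argument is closer to those of Parthasarathy \cite{Par72} and Goette and Semmelmann \cite{GS02}. An equivalence of categories of a different kind, between discrete series and matrix factorizations, was obtained by Luecke \cite{Lue17}, following Freed and Teleman.

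\medskip
{\bf Notes on Terminology.} Throughout, $G$ is as in the theorem above. Equivalently, $G$ has finitely many components and its identity component $G_0$ is in the Harish-Chandra class. The group $G$ itself need not be in that class. We do not treat infinite covering groups, for which the discrete series occur in continuous families.

We put $K_0=K\cap G_0$, so that $G/G_0=K/K_0$, and we denote the Cartan involution by $\theta$. We fix an $\Ad(G)$-invariant symmetric bilinear form $\langle\,,\rangle$ on $\fg$ that is positive on $\fs$, negative on $\fk$, and makes these spaces orthogonal. Its complex-bilinear extension is positive on $i\fk$. If $\ft\subseteq\fk$ is abelian, we use the form to regard elements of $i\ft$ as weights of $\ft$. For $\lambda\in i\fk$ a superscript $\lambda$ denotes a centralizer, $\fu\subseteq\fg_\C$ is the sum of the eigenspaces of $\ad\lambda$ with positive eigenvalue, and
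\[
\fu_\fk=\fu\cap\fk_\C,\qquad \fu_\fs=\fu\cap\fs_\C .
\]
We call $\lambda$ \emph{$K$-regular} if $\fk^\lambda$ is abelian. Half the sum of the weights in a representation $V$ is written $\rho(V)$.

\section{Principal Series and the Reduced C*-Algebra}
\label{sec-induction}

In this section we state the results from harmonic analysis on $G_0$ that we shall use, and we deduce the structure of $C^*_r(G)$.

\subsection*{Cuspidal Pairs}

\begin{definition}
A \emph{cuspidal pair} $(P,\sigma)$ consists of a parabolic subgroup $P=MAN$ of $G_0$ with $\fa\subseteq\fs$ and a discrete series representation $\sigma$ of $M$. Two pairs are \emph{associate} if some $k\in K$ carries $MA$ to $M'A'$ and $\sigma$ to a representation equivalent to $\sigma'$. The associate class is written $[P,\sigma]$.
\end{definition}

Put $K_M=K\cap M=Z_{K_0}(\fa)$. For $\varphi\in\fa^*$ let $\pi_{\sigma,\varphi}=\Ind_P^G(\sigma\otimes e^{i\varphi})$, where the induction is unitary and goes all the way to $G$. We realize all these representations on $\cH_\sigma=\Ind_{K_M}^K\sigma$. There is a decomposition
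\begin{equation}\label{eq-cosets}
\cH_\sigma=\bigoplus_{x\in K/K_0}\cH_{\sigma,x}
\end{equation}
into spaces of functions supported on single cosets. Each summand is $G_0$-invariant, and right translation by $k$ identifies $\cH_{\sigma,kK_0}$ with the principal series representation of $G_0$ that has parameters $(k\sigma,k\varphi)$.

Choose a Cartan subalgebra $\ft_M\subseteq\fk_M$ of $\fm$, and put
\[
T_M=Z_M(\ft_M)=Z_M(M_0)\exp(\ft_M).
\]
If $\lambda\in i\ft_M$ is regular in $\fm$, then $T_M=K_M^\lambda$. Define a weight of $\ft_M$ by
\[
\lambda^\flat=\lambda+\rho(\fu_\fs\cap\fm_\C)-\rho(\fu_\fk\cap\fm_\C).
\]
The maps $X\mapsto X\pm\theta X$ identify $\mathfrak n$, as a representation of $K_M$, with the orthogonal complements of $\fk_M$ in $\fk$ and of $(\fm\cap\fs)\oplus\fa$ in $\fs$. Hence
\begin{equation}\label{eq-flat}
\lambda^\flat=\bigl(\lambda+\rho(\fu_\fs)-\rho(\fu_\fk)\bigr)\big|_{\ft_M}.
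\end{equation}

\begin{theorem}[{\cite[\S27]{HC75}, \cite{AS77}, \cite[\S\S6.7, 8.7]{Wal88}}]\label{thm-ds}
The discrete series of $M$ is parametrized by the $K_M$-conjugacy classes of pairs $(\lambda,E)$, where $\lambda\in i\ft_M$ is regular in $\fm$ and $E$ is an irreducible unitary representation of $T_M$ on which $\ft_M$ acts by $\lambda^\flat$. The parametrization is compatible with isomorphisms of pairs $(M,K_M)$. The representation $\sigma(\lambda,E)$ has infinitesimal character $\lambda$, and it is induced from a representation $\sigma_1$ of $M_1=T_MM_0$ with the following property. For the positive roots defined by $\lambda$, every highest weight $\kappa$ of $\fk_M$ in $\sigma_1$ satisfies $\kappa(\lambda)\ge\lambda^\flat(\lambda)$, and the highest weight vectors for which equality holds form a copy of $E$.
\end{theorem}

\subsection*{Intertwining Operators}

Suppose that $k\in K$ carries $(MA,\sigma)$ to $(M'A',\sigma')$. Right translation by $k$, together with a unitary equivalence $k\sigma\simeq\sigma'$, maps $\pi_{\sigma,\varphi}$ to a representation induced from $kPk^{-1}$. Follow this by the normalized Knapp-Stein operator \cite{KS80} from $kPk^{-1}$ to $P'$, induced from $G_0$ to $G$. We obtain unitary operators
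\[
U_{k,\varphi}\colon\cH_\sigma\longrightarrow\cH_{\sigma'}
\]
that are strongly continuous in $\varphi$ and intertwine $\pi_{\sigma,\varphi}$ with $\pi_{\sigma',k\varphi}$. They map $\cH_{\sigma,x}$ to $\cH_{\sigma',xk^{-1}}$, and up to a scalar they depend only on $kK_M$.

\begin{definition}
Put
\[
W_\sigma=\{k\in N_K(\fa):k\sigma\simeq\sigma\}/K_M,\qquad
W'_\sigma=\{w\in W_\sigma: U_{w,0}\text{ is a scalar}\}.
\]
The class $[P,\sigma]$ is \emph{essential} if $W'_\sigma$ is trivial.
\end{definition}

The finite group $W_\sigma$ acts on $\fa^*$. The action is faithful if $G$ is connected, but not in general. The following theorem collects results of Harish-Chandra, Langlands, and Knapp and Stein, which hold without any assumption of linearity. See \cite[\S\S13, 27, 38]{HC76}, \cite[\S13]{KS80} and \cite[Chs.~12--14]{Wal92}.

\begin{theorem}\label{thm-ks}
Assume that $G$ is connected.
\begin{enumerate}[\rm (i)]
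\item The regular representation is weakly equivalent to the family of all $\pi_{\sigma,\varphi}$. The Plancherel measure on each series has a continuous density $\mu_\sigma(\varphi)$.
\item The space $\Hom_G(\pi_{\sigma,\varphi},\pi_{\sigma',\varphi'})$ is spanned by the operators $U_{k,\varphi}$ with $k\sigma\simeq\sigma'$ and $k\varphi=\varphi'$.
\item The group $W'_\sigma$ is the Weyl group of a root system in $\fa^*$. It is trivial if and only if $\mu_\sigma(0)\neq0$.
\item The operators $U_{w,0}$, with $w$ running over representatives for $W_\sigma/W'_\sigma$, are linearly independent.
\end{enumerate}
\end{theorem}

\begin{lemma}\label{lem-disconnected-ks}
Parts {\rm (ii)} and {\rm (iv)} of Theorem~\ref{thm-ks} hold for every $G$, and $W'_\sigma$ is the same for $G$ as for $G_0$. After multiplying the operators $U_{w,\varphi}$ by continuous scalar functions of modulus one, we have
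\[
U_{v,w\varphi}U_{w,\varphi}=\omega(v,w)U_{vw,\varphi}\qquad(v,w\in W_\sigma)
\]
for a cocycle $\omega$ that is independent of $\varphi$.
\end{lemma}

\begin{proof}
A $G$-map $\cH_\sigma\to\cH_{\sigma'}$ is the same thing as a $G_0$-map $\cH_{\sigma,e}\to\bigoplus_x\cH_{\sigma',x}$. Applying (ii) for $G_0$ to each summand gives (ii) for $G$. Elements of $W_\sigma$ with different images in $K/K_0$ send $\cH_{\sigma,e}$ to different summands of \eqref{eq-cosets}. This gives (iv) and the assertion about $W'_\sigma$.

The operator $U_{vw,\varphi}^{-1}U_{v,w\varphi}U_{w,\varphi}$ commutes with $G$ and preserves $\cH_{\sigma,e}$. By (ii), $G_0$ acts irreducibly on that space for a dense set of $\varphi$. So the operator is a scalar $\omega(v,w;\varphi)$ for these $\varphi$, and by continuity for all $\varphi$. Write it uniquely as $\omega(v,w;0)e^{ib(v,w;\varphi)}$, where $b$ is real, continuous, and zero at $\varphi=0$. Then $b$ is a $2$-cocycle of a finite group with values in a real vector space. It is therefore a coboundary, and it can be removed by rescaling.
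\end{proof}

We use this normalization from now on, and we write $U_w=U_{w,0}$. Let $\tW_\sigma$ be the central extension of $W_\sigma$ by $U(1)$ that is defined by $\omega$. It acts on the bundle $\fa^*\times\cH_\sigma$. A representation of $\tW_\sigma$, or of a subgroup that contains $U(1)$, is \emph{genuine} if each $z\in U(1)$ acts as the scalar $z$.

\subsection*{The Plancherel Density}

Let $\sigma=\sigma(\lambda,E)$, and let $\Delta$ be the set of roots of the Cartan subalgebra $\fh=\ft_M\oplus\fa$ in $\fg_\C$. A root is \emph{real} if it vanishes on $\ft_M$, \emph{imaginary} if it vanishes on $\fa$, and \emph{complex} otherwise. For a real root $\alpha$, with coroot $H_\alpha\in\fa$, choose a root vector $X_\alpha\in\fg$ with $[X_\alpha,-\theta X_\alpha]=H_\alpha$. It is unique up to sign. Put
\[
Z_\alpha=X_\alpha+\theta X_\alpha,\qquad
\gamma_\alpha=\exp(\pi Z_\alpha),\qquad
n_\alpha=\tfrac12\sum_{\beta\in\Delta,\ \beta|_\fa\in\R_{>0}\alpha}\beta(H_\alpha).
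\]
The element $\gamma_\alpha$ lies in $Z_M(M_0)$ and acts on the $\beta$-root space by $(-1)^{\beta(H_\alpha)}$. The number $n_\alpha$ is an integer, and $\frac12(\gamma_\alpha+\gamma_\alpha^{-1})$ acts on $E$ as a scalar $e_\alpha\in[-1,1]$.

\begin{theorem}[{\cite[\S36]{HC76}; see also \cite{HW86}}]\label{thm-density}
Assume that $G$ is connected. Up to a positive constant,
\[
\mu_\sigma(\varphi)=
\prod_{\substack{\beta>0\\ \text{\rm complex}}}\bigl|\langle\lambda+i\varphi,\beta\rangle\bigr|
\prod_{\substack{\alpha>0\\ \text{\rm real}}}
\frac{\varphi(H_\alpha)\sinh\pi\varphi(H_\alpha)}{\cosh\pi\varphi(H_\alpha)-(-1)^{n_\alpha}e_\alpha},
\]
where each factor is extended by continuity.
\end{theorem}

Combining this formula with Theorem~\ref{thm-ks}(iii), and using the unitarity of $E$, we obtain:

\begin{corollary}\label{cor-density}
The class $[P,\sigma]$ is essential if and only if $\beta(\lambda)\ne0$ for every complex root $\beta$, and $E(\gamma_\alpha)=(-1)^{n_\alpha}$ for every real root $\alpha$. \qed
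\end{corollary}

\subsection*{The Reduced C*-Algebra}

Let $B_\sigma$ be the algebra of functions $f\in C_0(\fa^*,\Compact(\cH_\sigma))$ that satisfy $f(w\varphi)=U_{w,\varphi}f(\varphi)U_{w,\varphi}^*$ for all $w\in W_\sigma$. The next theorem is proved as in \cite{CCH16}.

\begin{theorem}\label{thm-structure}
The representations $\pi_{\sigma,\varphi}$ define an isomorphism
\[
C^*_r(G)\stackrel\cong\longrightarrow\bigoplus_{[P,\sigma]}B_\sigma .
\]
\end{theorem}

\begin{proof}
By Theorem~\ref{thm-ks}(i) and induction from $G_0$, the $\pi_{\sigma,\varphi}$ form a faithful family of representations of $C^*_r(G)$. Let $f\in C_c^\infty(G)$ be left and right $K$-finite. Then $\pi_{\sigma,\varphi}(f)$ is a continuous family of operators on a fixed finite-dimensional space. It is zero for all but finitely many classes, since a given $K_M$-type occurs in only finitely many discrete series, by Theorem~\ref{thm-ds}. It tends to zero as $\varphi\to\infty$, since the Casimir element $\Omega$ acts by a constant minus $\|\varphi\|^2$, while $\pi_{\sigma,\varphi}(\Omega f)$ is bounded. So we have an injective morphism into the liminal algebra $B=\bigoplus B_\sigma$.

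Every irreducible representation of $B$ is contained in an evaluation at some $(\sigma,\varphi)$. By Lemma~\ref{lem-disconnected-ks}, the algebras $B$ and $C^*_r(G)$ have the same intertwiners between these evaluations. Hence irreducible representations of $B$ remain irreducible on $C^*_r(G)$, and inequivalent ones remain inequivalent. The two algebras are therefore equal \cite[\S11.1]{Dix77}.
\end{proof}

For each $K$-type $\tau$, the space $\fa^*\times\Hom_K(\tau,\cH_\sigma)$ is a finite-dimensional $\tW_\sigma$-equivariant bundle over an equivariantly contractible base. So there is a strongly continuous family of $K$-equivariant unitaries $Q_\varphi$ on $\cH_\sigma$ with
\begin{equation}\label{eq-trivialization}
Q_0=I\qquad\text{and}\qquad Q_{w\varphi}U_{w,\varphi}=U_wQ_\varphi .
\end{equation}
Conjugation by $Q$ identifies $B_\sigma$ with
\[
B'_\sigma=\bigl\{f\in C_0(\fa^*,\Compact(\cH_\sigma)):f(w\varphi)=U_wf(\varphi)U_w^*\ \text{ for all }w\in W_\sigma\bigr\}.
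\]
Let $\fa^*_+$ be a closed chamber for the normal reflection subgroup $W'_\sigma$, and let $R_\sigma\subseteq W_\sigma$ be its stabilizer. Then $W_\sigma=W'_\sigma\rtimes R_\sigma$, and restriction is an isomorphism
\begin{equation}\label{eq-chamber}
B'_\sigma\cong C_0(\fa^*_+,\Compact(\cH_\sigma))^{R_\sigma}.
\end{equation}

\begin{proposition}\label{prop-morita}
The algebra $B_\sigma$ is Morita equivalent to a twisted crossed product of $C_0(\fa^*_+)$ by $R_\sigma$. Hilbert modules over the crossed product are the same as genuine $\widetilde R_\sigma$-equivariant Hilbert $C_0(\fa^*_+)$-modules, and the equivalence takes $C_0(\fa^*_+,Y)$, for a genuine representation $Y$, to $C_0(\fa^*_+,\Compact(\cH_\sigma,Y))^{R_\sigma}$.
\end{proposition}

\begin{proof}
By the Green-Julg theorem, in the twisted form given in \cite[\S2]{CC26}, $C_0(\fa^*_+,\cH_\sigma)$ is a Hilbert module over the crossed product whose algebra of compact operators is \eqref{eq-chamber}. The module is full provided that $\cH_\sigma$ contains every genuine irreducible representation of every isotropy subgroup of $\widetilde R_\sigma$. This holds because the operators $U_r$, $r\in R_\sigma$, are linearly independent.
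\end{proof}

\section{Spin Modules and K-Theory}
\label{sec-k-theory}

\subsection*{Spin Modules}

Let a compact Lie group $\Gamma$ act orthogonally on a Euclidean space $\fv$, and let $\Cliff(\fv)$ be the complex Clifford algebra.

\begin{definition}
A \emph{module} for $(\Gamma,\fv)$ is a finite-dimensional unitary representation $S$ of $\Gamma$ with an equivariant linear family of skew-adjoint operators $c(v)$, $v\in\fv$, such that $c(v)^2=-\|v\|^2$. It is \emph{simple} if it is irreducible. We write $S^-$ for the same space with $c$ replaced by $-c$.

A \emph{spin module of degree $j\ge0$} is a $\Z_2$-graded module for $(\Gamma,\fv\oplus\R^j)$ in which $\Gamma$ acts by even operators and the $c(v)$ are odd. Here $\Gamma$ acts trivially on $\R^j$. These form a category $\Mod^j(\Gamma,\fv)$, whose morphisms are the even module maps. Let $R^j(\Gamma,\fv)$ be its Grothendieck group, modulo the restrictions of spin modules of degree $j+1$.
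\end{definition}

If $S$ is simple and $S\cong S^-$, then $S$ admits a grading, and so it gives a class in $R^0$. If $S\not\cong S^-$, then $S\oplus S^-$ carries a spin module structure of degree one, and so it gives a class in $R^1$. These classes are defined up to sign, there is one for each unordered pair $\{S,S^-\}$, and they form a basis of $R^0\oplus R^1$.

A spin module $Y$ of degree $j$ determines a Kasparov cycle, namely the operator $v\mapsto ic(v)$ on $C_0(\fv,Y)$. This is the Atiyah-Bott-Shapiro construction \cite{ABS64}. We need the following form of equivariant Bott periodicity.

\begin{theorem}[{\cite{Kar02}; see also \cite[\S5]{Kas80} and \cite{EP09}}]\label{thm-abs}
The construction above defines an isomorphism $R^j(\Gamma,\fv)\to K^j_\Gamma(\fv)$.
\end{theorem}

\subsection*{The K-Theory of the Summands}

We use the subscript ``gen'' for the parts of $\Mod^j(\tW_\sigma,\fa^*)$ and $R^j(\tW_\sigma,\fa^*)$ that come from genuine representations.

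\begin{theorem}\label{thm-k-summands}
If $[P,\sigma]$ is not essential, then $K_*(B_\sigma)=0$. If it is essential, then there is an isomorphism
\[
\Bott_\sigma\colon R^j_{\gen}(\tW_\sigma,\fa^*)\stackrel\cong\longrightarrow K_j(B_\sigma)
\]
that maps $Y$ to the class of the operator $ic(\varphi)$ on the Hilbert $B'_\sigma$-module $C_0(\fa^*,\Compact(\cH_\sigma,Y))^{W_\sigma}$.
\end{theorem}

\begin{proof}
Suppose that $W'_\sigma$ is nontrivial. Averaging over $R_\sigma$ gives an $R_\sigma$-fixed vector $v$ in the interior of $\fa^*_+$. A positive root is at least a positive multiple of $t$ on $\fa^*_++tv$. So the maps $f\mapsto f(\,\cdot+tv)$, $t\in[0,\infty]$, form a homotopy from the identity of \eqref{eq-chamber} to zero.

In the essential case $R_\sigma=W_\sigma$ and $\fa^*_+=\fa^*$. Proposition~\ref{prop-morita} identifies $K_j(B_\sigma)$ with the genuine summand of $K^j_{\tW_\sigma}(\fa^*)$. The isomorphism in Theorem~\ref{thm-abs} respects the decomposition according to characters of the central circle, and the result follows.
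\end{proof}

\section{The Dirac Operator and Its Kernel}
\label{sec-dirac}

\subsection*{The Index Homomorphism}

For a module $S$ for $(K,\fs)$ and an orthonormal basis $\{X_a\}$ of $\fs$, put
\[
\Dirac_S=\sum X_a\otimes c(X_a)\qquad\text{and}\qquad
\Dirac_{\sigma,\varphi,S}=\sum\pi_{\sigma,\varphi}(X_a)\otimes c(X_a).
\]
The first is a regular self-adjoint operator with compact resolvent on the Hilbert module $[C^*_r(G)\otimes S]^K$. Its index defines the \emph{Connes-Kasparov homomorphism}
\[
\Index\colon R^j(K,\fs)\longrightarrow K_j(C^*_r(G));
\]
see \cite[\S5]{CHST24}, and \cite{CEN03,EP09} for disconnected groups. The second is a self-adjoint operator on the finite-dimensional space $[\cH_\sigma\otimes S]^K$, and it is an affine function of $\varphi$. Theorem~\ref{thm-structure} gives an isomorphism
\begin{equation}\label{eq-module}
[C^*_r(G)\otimes S]^K\cong\bigoplus_{[P,\sigma]}
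C_0\bigl(\fa^*,\Compact(\cH_\sigma,[\cH_\sigma\otimes S]^K)\bigr)^{W_\sigma},
\end{equation}
in which $W_\sigma$ acts through the operators $U_{w,\varphi}$. The sum is finite, and $\Dirac_S$ acts by composition with $\Dirac_{\sigma,\varphi,S}$.

Suppose for the moment that $K$ is connected and that $S$ is simple. The dual $S^*$ is again a simple module, and
\begin{equation}\label{eq-sigma-v}
S^*\cong\Sigma\otimes V,
\end{equation}
where $\Sigma$ is an irreducible $\Cliff(\fs)$-module, carrying the spin action of $\fk$, and $V$ is an irreducible representation of $\fk$. Add half the sum of the positive roots of $\fk$ to the highest weight of $V$. The result is a $K$-regular element of $i\fk$. We call its $K$-conjugates the \emph{parameters} of $S$, and we write $\|S\|$ for their norm. If $\dim\fs$ is even, then $S\cong S^-$, and a parameter determines $S$. If $\dim\fs$ is odd, then a parameter determines the pair $\{S,S^-\}$, whose members are inequivalent as modules but equivalent as representations of $K$.

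For general $K$, a simple module restricts to a sum of conjugate simple modules for $K_0$, and we let $\|S\|$ be their common norm. Parthasarathy's formula \cite{Par72} is an identity in $\mathcal U(\fg)\otimes\Cliff(\fs)$. As in \cite[\S5]{CHST24}, it shows that for simple $S$ and $\sigma=\sigma(\lambda,E)$,
\begin{equation}\label{eq-square}
\Dirac_{\sigma,\varphi,S}^2=\|S\|^2-\|\lambda\|^2+\|\varphi\|^2 .
\end{equation}

\subsection*{The Kernel as a Spin Module}

\begin{definition}
Let $\cN_\sigma(S)\subseteq[\cH_\sigma\otimes S]^K$ be the kernel of $\Dirac_{\sigma,0,S}$. A simple module $S$ is \emph{matched} to $[P,\sigma]$ if $\cN_\sigma(S)\neq0$.
\end{definition}

\begin{lemma}\label{lem-functor}
The operators $c(\varphi)=-i\Dirac_{\sigma,\varphi,S}$ and $U_w\otimes I$ make $\cN_\sigma(S)$ into a genuine module for $(\tW_\sigma,\fa^*)$. The construction is functorial in $S$, and $\cN_\sigma(S^-)=\cN_\sigma(S)^-$. It takes spin modules of degree $j$ to spin modules of degree $j$.
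\end{lemma}

\begin{proof}
Let $S_\sigma\subseteq S$ be the sum of the simple submodules of norm $\|\lambda\|$. By \eqref{eq-square}, $\cN_\sigma(S)=[\cH_\sigma\otimes S_\sigma]^K$. This space is preserved by every $\Dirac_{\sigma,\varphi,S}$ and by every $K$-equivariant operator on $\cH_\sigma$. On it the affine function $\varphi\mapsto\Dirac_{\sigma,\varphi,S}$ vanishes at $0$. So it is linear, and its square is $\|\varphi\|^2$. Dividing the intertwining relation at $t\varphi$ by $t$, we find that
\begin{equation}\label{eq-scaling}
U_{w,t\varphi}\,\Dirac_{\sigma,\varphi,S}=\Dirac_{\sigma,w\varphi,S}\,U_{w,t\varphi}\qquad\text{on }\cN_\sigma(S)
\end{equation}
for $t\ne0$, and by continuity for $t=0$ as well. This gives the module structure. Replacing $S$ by $S^-$ changes the sign of the Dirac operators. Finally, a grading operator on $S$ and any additional Clifford generators anticommute with the Dirac operators and commute with $U_w\otimes I$.
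\end{proof}

\section{The Matching Theorem}
\label{sec-matching}

\begin{theorem}[Matching Theorem]\label{thm-matching}
The functor $\cN_\sigma$ is zero unless $[P,\sigma]$ is essential. For every $j\geq 0$, the functor
\[
\cN=(\cN_\sigma)\colon\Mod^j(K,\fs)\longrightarrow
\bigoplus_{[P,\sigma]\ \mathrm{essential}}\Mod^j_{\gen}(\tW_\sigma,\fa^*)
\]
is an equivalence of categories. The same holds for ungraded modules.
\end{theorem}

For connected groups both sides can be described completely. Let $\fa_{\max}$ be the subspace of $\fs$ that is fixed by a maximal torus of $K$.

\begin{theorem}\label{thm-connected}
Assume that $G$ is connected. Matching is a bijection between the pairs $\{S,S^-\}$ of simple modules and the essential classes. If $[P,\sigma]$ is essential, then $W_\sigma$ is generated by $\dim\fa-\dim\fa_{\max}$ pairwise orthogonal reflections, and the extension $\tW_\sigma$ splits.
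\end{theorem}

For connected linear groups, Theorem~\ref{thm-connected} is the matching theorem of \cite{CHST24,CHS24} together with the description of $R_\sigma$ given there.

It is convenient to restate Theorem~\ref{thm-matching} in terms of algebras. Let $\cA_\sigma$ be the twisted crossed product of $\Cliff(\fa^*)$ by $W_\sigma$, whose modules are the genuine modules for $(\tW_\sigma,\fa^*)$. It is a $C^*$-algebra of dimension $2^{\dim\fa}|W_\sigma|$.

\begin{theorem}\label{thm-algebra}
\leavevmode
\begin{enumerate}[\rm (i)]
\item Every simple module for $(K,\fs)$ is matched to exactly one class.
\item A class is matched to some simple module if and only if it is essential.
\item If $[P,\sigma]$ is essential, then the map
\[
\cA_\sigma\longrightarrow\bigoplus_{S\ \mathrm{simple}}\End\bigl(\cN_\sigma(S)\bigr)
\]
is an isomorphism. The sum is over isomorphism classes.
\end{enumerate}
\end{theorem}

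We prove Theorems~\ref{thm-connected} and \ref{thm-algebra} in Sections~\ref{sec-connected} and \ref{sec-disconnected}.

\begin{proof}[Proof of Theorem~\ref{thm-matching}, assuming Theorem~\ref{thm-algebra}]
On ungraded modules, $\cN$ is a linear functor between semisimple categories. By Theorem~\ref{thm-algebra} it induces a bijection on isomorphism classes of simple objects, so it is an equivalence. A spin module of degree $j$ is an ungraded module $S$ with $j+1$ anticommuting morphisms $S\to S^-$, namely a self-adjoint one with square $1$ and $j$ skew-adjoint ones with square $-1$. The functor $\cN$ is fully faithful, preserves adjoints, and commutes with $S\mapsto S^-$. So such structures on $S$ correspond bijectively to such structures on $\cN(S)$, and the morphisms preserving them correspond too.
\end{proof}

\section{Proof of the Connes-Kasparov Isomorphism}
\label{sec-ck}

\subsection*{The Index as a Bott Class}

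\begin{theorem}\label{thm-ck}
If $S$ is a spin module of degree $j$ for $(K,\fs)$, then
\[
\Index(\Dirac_S)=\sum_{[P,\sigma]\ \mathrm{essential}}\Bott_\sigma\bigl(\cN_\sigma(S)\bigr).
\]
The Connes-Kasparov homomorphism $R^j(K,\fs)\to K_j(C^*_r(G))$ is an isomorphism for every $j$.
\end{theorem}

\begin{proof}
Fix a summand in \eqref{eq-module}. Write $S=S_\sigma\oplus S_\sigma^\perp$, as in the proof of Lemma~\ref{lem-functor}. This is a decomposition of spin modules, since a simple module and its twist by $c\mapsto-c$ have the same norm. On $[\cH_\sigma\otimes S_\sigma^\perp]^K$ the operator $\Dirac_{\sigma,0,S}^2$ is positive definite. By \eqref{eq-square}, the family $\Dirac_{\sigma,\varphi,S}^2$ is then bounded below by a positive constant, and this part has index zero.

What remains is the family $ic(\varphi)$ on $\cN_\sigma(S)$, which is zero unless $[P,\sigma]$ is essential. Conjugation by $Q$ carries it to the operator $Q_\varphi\,ic(\varphi)\,Q_\varphi^*$ on the Hilbert $B'_\sigma$-module in Theorem~\ref{thm-k-summands}. By \eqref{eq-trivialization} and \eqref{eq-scaling}, the operators
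\[
Q_{t\varphi}\,ic(\varphi)\,Q_{t\varphi}^*\qquad(0\le t\le1)
\]
are all equivariant for the action of the $U_w$. They are odd, they anticommute with the additional Clifford generators, and their squares are $\|\varphi\|^2$. So they form a homotopy to the cycle that defines $\Bott_\sigma(\cN_\sigma(S))$.

This proves the formula. The equivalences in Theorem~\ref{thm-matching} commute with restriction from degree $j+1$ to degree $j$. They therefore induce an isomorphism from $R^j(K,\fs)$ to $\bigoplus R^j_{\gen}(\tW_\sigma,\fa^*)$. Now apply Theorem~\ref{thm-k-summands}.
\end{proof}

\subsection*{Components of the Tempered Dual}

When $G$ is disconnected, the spectrum of $B_\sigma$ may have several components. We call a component \emph{essential} if $[P,\sigma]$ is essential. By its $K$-theory we mean that of the corresponding summand of $C^*_r(G)$. A simple module $S$ is \emph{matched} to a component if the Dirac operator on $[X\otimes S]^K$ has nonzero kernel for some representation $X$ in the component.

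\begin{corollary}\label{cor-components}
\leavevmode
\begin{enumerate}[\rm (i)]
\item Each simple module is matched to exactly one component.
\item The $K$-theory of a component is freely generated by the indices associated to the pairs $\{S,S^-\}$ that are matched to it. It is nonzero if and only if the component is essential.
\item If $G$ is connected, then the $K$-theory of an essential component is infinite cyclic, and it lies in degree $\dim(G/K)$.
\end{enumerate}
\end{corollary}

\begin{proof}
Let $\widetilde C\subseteq\tW_\sigma$ be the kernel of the action on $\fa^*$. For each $W_\sigma$-orbit $\cO$ of genuine irreducible representations of $\widetilde C$, let $p_\cO$ be the corresponding isotypic projection. It acts as a central multiplier of $B'_\sigma$, and it is also a nonzero central element of $\cA_\sigma$.

We claim that the spectrum of $p_\cO B'_\sigma$ is connected, or empty. Fix $\eta\in\cO$. Evaluation at $\varphi$ gives a representation $X_{\eta,\varphi}$ of $B'_\sigma$ on $\Hom_{\widetilde C}(\eta,\cH_\sigma)$. Since $X_{w\eta,w\varphi}\cong X_{\eta,\varphi}$, every irreducible representation of $p_\cO B'_\sigma$ occurs in some $X_{\eta,\varphi}$. A central projection in the multiplier algebra acts on this family by projections that commute with $K$ and depend continuously on $\varphi$. Their ranks on the $K$-isotypic subspaces are therefore constant. If the stabilizer of $\varphi$ is $\widetilde C$, then $X_{\eta,\varphi}$ is irreducible or zero. So the projections are all $0$ or all $I$, and the claim follows.

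The components are thus the spectra of the nonzero algebras $p_\cO B'_\sigma$. In the essential case all of these algebras are nonzero, by the linear independence of the $U_w$. By \eqref{eq-square}, a Dirac operator can have a kernel only at $\varphi=0$. So $S$ is matched to the component labelled by $(\sigma,\cO)$ if and only if $p_\cO\cN_\sigma(S)\ne0$. Each simple $\cA_\sigma$-module is supported by exactly one $p_\cO$, and each $p_\cO$ supports at least one. The map $\Bott_\sigma$ takes modules supported by $p_\cO$ into $K_*(p_\cO B'_\sigma)$. Parts (i) and (ii) now follow from Theorems~\ref{thm-matching} and \ref{thm-ck}.

If $G$ is connected, then $\widetilde C=U(1)$, and $S\cong S^-$ exactly when $\dim\fs$ is even. So (iii) follows from Theorem~\ref{thm-connected}.
\end{proof}

\begin{example}\label{ex-rank-two}
Let
\[
G=\{(g_1,g_2)\in GL(2,\R)\times GL(2,\R):\det g_1=\det g_2\}.
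\]
This is the group of real points of a connected reductive algebraic group. We have $G_0=SL(2,\R)^2\times\R_{>0}$ and $\dim\fs=5$. The group $K$ is generated by $K_0=SO(2)^2$ and the element $m=(\operatorname{diag}(1,-1),\operatorname{diag}(1,-1))$.

The simple modules for $K_0$ with parameter $0$ are the two irreducible Clifford modules. They are matched to the minimal principal series attached to the character $\sigma=\mathrm{sgn}\otimes\mathrm{sgn}$ of $M=\{\pm I\}^2$. Since $m$ acts on $\fs$ with determinant one, it preserves both modules, and so each extends to $K$ in two ways. The four extensions form two pairs $\{S,S^-\}$, and therefore
\[
K_0(B_\sigma)=0\qquad\text{and}\qquad K_1(B_\sigma)\cong\Z^2 .
\]
The group $\widetilde C/U(1)$ is generated by $m$. The two families $X_{\eta,\varphi}$ are the principal series induced from the two extensions of $\sigma$ to $Z_K(\fa)$. The Weyl reflection in the first factor conjugates $m$ to $(-I,I)m$, so it exchanges these extensions. Hence the spectrum of $B_\sigma$ is a single component. By the K\"unneth theorem, the tempered dual of $G^n$ has a component whose $K$-theory has rank $2^n$.
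\end{example}

\section{Proof of the Matching Theorem for Connected Groups}
\label{sec-connected}

Throughout this section $G$, and hence $K$, is connected.

\subsection*{Centralizers of Regular Parameters}

Let $\lambda\in i\fk$ be $K$-regular. Then $T=K^\lambda$ is a maximal torus. Put $\fl=\fg^\lambda$, let $\fz$ be its center, and put $d=\dim\fa_{\max}$.

\begin{lemma}\label{lem-centralizer}
There is a $\theta$-stable decomposition $\fl=\fz\oplus\fl_1\oplus\dots\oplus\fl_q$ into ideals, with $\fl_j\cong\mathfrak{sl}(2,\R)$ and $\fz\cap\fs=\fa_{\max}$. Let $\pm\beta_j$ be the weights of $T$ in the plane $\fl_j\cap\fs$.
\begin{enumerate}[\rm (i)]
\item The maximal abelian subspaces of $\fs^\lambda$ are the spaces $\fa_{\max}\oplus\fa_1\oplus\dots\oplus\fa_q$, where $\fa_j$ is a line in $\fl_j\cap\fs$. They are all conjugate under $T$.
\item They are exactly the split components $\fa$ of the parabolic subgroups $MAN$ for which $\lambda$ is a regular element of $i\fk_M\subseteq\fm_\C$. For each of them,
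\[
\ft_M=\fz\cap\fk\qquad\text{and}\qquad T_M=Z_T(\fa)=\bigcap_j\ker e^{\beta_j}.
\]
\end{enumerate}
\end{lemma}

\begin{proof}
The algebra $\fl$ is reductive and $\theta$-stable, and $\fl\cap\fk=\ft$ is abelian. The only real simple Lie algebra with an abelian maximal compact subalgebra is $\mathfrak{sl}(2,\R)$. This gives the decomposition. Part (i) follows, since $T$ rotates the $q$ planes independently.

Let $\fa$ be maximal abelian in $\fs^\lambda$. The split component of the Levi subalgebra $Z_\fg(\fa)$ contains $\fa$ and commutes with $\lambda$, so it equals $\fa$. Writing $Z_\fg(\fa)=\fm\oplus\fa$, we have
\[
\fm^\lambda\oplus\fa=Z_\fl(\fa)=(\fz\cap\fk)\oplus\fa .
\]
So $\fm^\lambda=\fz\cap\fk$ is a Cartan subalgebra of $\fm$, and $\lambda$ is regular in $\fm$. Conversely, if $\lambda\in i\fk_M$ is regular in $\fm$, then the centralizer of $\fa$ in $\fs^\lambda$ is $(\ft_M\oplus\fa)\cap\fs=\fa$. Finally $T_M=K_M^\lambda=Z_T(\fa)$, and an element of $T$ fixes $\fa_j$ pointwise if and only if it lies in $\ker e^{\beta_j}$.
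\end{proof}

Now let $S$ be a simple module with parameter $\lambda$. Let $F\subseteq S^*$ be the eigenspace for the largest eigenvalue of $\lambda$. In terms of \eqref{eq-sigma-v}, it is the tensor product of the top eigenspace in $\Sigma$, which is an irreducible $\Cliff(\fs^\lambda)$-module, with the highest weight line in $V$. So $\dim F=2^{q+[d/2]}$, and the weights of $T$ in $F$ are
\begin{equation}\label{eq-weights}
\lambda-\rho(\fu_\fk)+\rho(\fu_\fs)+\tfrac12(\pm\beta_1\pm\dots\pm\beta_q).
\end{equation}
Any two of them differ by an integral combination of the $\beta_j$. Hence $T_M$ acts on $F$ through a single character, which we denote by $\chi_S$. By \eqref{eq-flat}, its differential is $\lambda^\flat$. Note that $\chi_{S^-}=\chi_S$.

\subsection*{Computation of the Kernel}

\begin{proposition}\label{prop-kernel}
A simple module $S$ is matched to $\sigma=\sigma(\lambda,E)$ if and only if $\lambda$ is a parameter of $S$ and $E\cong\chi_S$. In that case $\dim\cN_\sigma(S)=2^{q+[d/2]}$, and some $K$-type has multiplicity one in $\cH_\sigma$.
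\end{proposition}

\begin{proof}
By \eqref{eq-square}, $S$ is matched to $\sigma$ if and only if $\|S\|=\|\lambda\|$ and $\Hom_K(S^*,\cH_\sigma)\neq0$. For any finite-dimensional representation $\tau$ of $K$, Frobenius reciprocity gives
\begin{equation}\label{eq-frobenius}
\dim\Hom_K(\tau,\cH_\sigma)=\dim\Hom_{K\cap M_1}(\sigma_1,\tau).
\end{equation}
Choose a maximal torus with $\lambda\in i\ft$, and positive roots for $\fk$ for which $\lambda$ is dominant. Let $\Lambda\in i\ft$ be the dominant parameter of $S$. By \eqref{eq-sigma-v} and \eqref{eq-flat}, the largest eigenvalue of $\lambda$ on $S^*$ is
\[
\langle\Lambda,\lambda\rangle-\rho(\fu_\fk)(\lambda)+\rho(\fu_\fs)(\lambda)
=\lambda^\flat(\lambda)+\langle\Lambda-\lambda,\lambda\rangle .
\]
If $S$ is matched to $\sigma$, then $S^*$ contains a $\fk_M$-type of $\sigma_1$. By Theorem~\ref{thm-ds} it has an eigenvalue at least $\lambda^\flat(\lambda)$. So $\langle\Lambda,\lambda\rangle\ge\|\lambda\|^2$. Since $\|\Lambda\|=\|\lambda\|$, it follows that $\Lambda=\lambda$.

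Assume from now on that $\Lambda=\lambda$, so that $\lambda$ is $K$-regular and the largest eigenvalue is $\lambda^\flat(\lambda)$. Let $\tau\subseteq S^*$ be a $K$-invariant subspace. A $(K\cap M_1)$-map $\sigma_1\to\tau$ must vanish on every $\fk_M$-type whose highest weight satisfies $\kappa(\lambda)>\lambda^\flat(\lambda)$. So it is determined by its restriction to $E$, which takes values in $\tau\cap F$. Conversely, the vectors in $F$ are annihilated by $\fu_\fk$. They are therefore highest weight vectors for $\fk_M$, of weight $\lambda^\flat$, and every $T_M$-map $E\to\tau\cap F$ extends to the $\fk_M$-isotypic space that $E$ generates. The extension is equivariant for $K\cap M_1=T_M(K\cap M_0)$. Thus
\[
\Hom_{K\cap M_1}(\sigma_1,\tau)\cong\Hom_{T_M}(E,\tau\cap F).
\]
Taking $\tau=S^*$, we find that $\cN_\sigma(S)$ has the dimension of $F$ if $E\cong\chi_S$, and is zero otherwise.

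Finally, suppose that $E\cong\chi_S$, and let $\tau$ be generated by a $T$-weight vector in $F$. This is a highest weight vector for $\fk$, so $\tau$ is irreducible. Since $\lambda$ is $K$-regular, $\tau\cap F$ is a line. By \eqref{eq-frobenius}, $\tau$ has multiplicity one in $\cH_\sigma$.
\end{proof}

\begin{corollary}\label{cor-unique}
Every simple module is matched to exactly one class, and every class is matched to at most one pair $\{S,S^-\}$.
\end{corollary}

\begin{proof}
Let $S$ have parameter $\lambda$, and choose $\fa$ as in Lemma~\ref{lem-centralizer}. By Theorem~\ref{thm-ds} there is a discrete series representation $\sigma(\lambda,\chi_S)$, and it is matched to $S$. Suppose that $\sigma(\lambda',E')$ is also matched to $S$. After conjugating by $K$ we may assume that $\lambda'=\lambda$. After conjugating by $T$ we may assume that $\fa'=\fa$. Then $E'\cong\chi_S$, so the pairs are associate. The last assertion holds because a parameter determines $\{S,S^-\}$.
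\end{proof}

\subsection*{The Intertwining Group of a Matched Class}

\begin{proposition}\label{prop-clifford}
Suppose that $[P,\sigma]$ is matched to a simple module $S$. Then $[P,\sigma]$ is essential. The group $W_\sigma$ is generated by the reflections in $\fa_1,\dots,\fa_q$, the extension $\tW_\sigma$ splits, and the map in Theorem~\ref{thm-algebra}{\rm (iii)} is an isomorphism.
\end{proposition}

\begin{proof}
If $w\in W'_\sigma$, then $U_w$ is a scalar. So $c(w\varphi)=c(\varphi)$ on the nonzero space $\cN_\sigma(S)$, for all $\varphi$. Hence $w$ acts trivially on $\fa^*$, and $w=e$.

By Theorem~\ref{thm-ds}, every element of $W_\sigma$ has a representative that fixes $\lambda$, and so lies in $N_T(\fa)$. Conversely $N_T(\fa)$ fixes $\lambda$ and, being abelian, it also fixes $\chi_S$. Therefore
\[
W_\sigma=N_T(\fa)/T_M=\{t\in T:e^{\beta_j}(t)=\pm1\text{ for all }j\}/T_M\cong\Z_2^q,
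\]
with generators as stated.

Let $\tau$ be a $K$-type of multiplicity one in $\cH_\sigma$. The group $\tW_\sigma$ acts on the line $\Hom_K(\tau,\cH_\sigma)$ by a genuine character, and this splits the extension. So the reflections lift to commuting elements $u_1,\dots,u_q$ of square one.

Choose an orthonormal basis $\varphi_1,\dots,\varphi_{q+d}$ of $\fa^*$ with $\varphi_j\in\fa_j^*$ for $j\le q$. The $2q+d$ elements
\[
c(\varphi_1),\ \dots,\ c(\varphi_{q+d}),\qquad i\,c(\varphi_1)u_1,\ \dots,\ i\,c(\varphi_q)u_q
\]
generate $\cA_\sigma$, anticommute in pairs, and have square $-1$. Since $\dim\cA_\sigma=2^{2q+d}$, the algebra $\cA_\sigma$ is the Clifford algebra on these generators. Its irreducible modules have dimension $2^{q+[d/2]}$, so $\cN_\sigma(S)$ is irreducible, by Proposition~\ref{prop-kernel}.

Now $\dim\fs\equiv d\pmod2$. If $d$ is even, then $\cA_\sigma$ is a matrix algebra and $S$ is the only simple module matched to $\sigma$. If $d$ is odd, then $\cA_\sigma$ is a sum of two matrix algebras, which are exchanged when the signs of all the generators are changed. Its two irreducible modules are then $\cN_\sigma(S)$ and $\cN_\sigma(S)^-=\cN_\sigma(S^-)$, and $S$ and $S^-$ are the only simple modules matched to $\sigma$. In both cases the map is an isomorphism.
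\end{proof}

\subsection*{Essential Classes Are Matched}

Let $\sigma=\sigma(\lambda,E)$. The group $T_M$ fixes $\lambda$, so it acts on $\fu_\fs$. We first use this action to interpret the sign in the Plancherel density.

\begin{lemma}\label{lem-sign}
Assume that no complex root vanishes on $\lambda$. Then for every real root $\alpha$,
\[
\det\bigl(\Ad\gamma_\alpha\,|\,\fu_\fs\bigr)=-(-1)^{n_\alpha}.
\]
\end{lemma}

\begin{proof}
The space $\fu$ is a module for the copy of $\mathfrak{sl}(2,\R)$ attached to $\alpha$. Let $\fu^{\mathrm{odd}}$ be the $(-1)$-eigenspace of $\gamma_\alpha$, which is the sum of the odd eigenspaces of $\ad H_\alpha$. It is $\theta$-stable, and $\ad H_\alpha$ is an invertible operator on it that exchanges its intersections with $\fk_\C$ and $\fs_\C$. So the determinant is $(-1)^r$, where $r=\frac12\dim\fu^{\mathrm{odd}}$. This is the number of roots $\beta$ in $\fu$ for which $\beta(H_\alpha)$ is odd and positive. Hence
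\[
r\equiv\sum_{\beta(\lambda)>0,\ \beta(H_\alpha)>0}\beta(H_\alpha)\pmod2 .
\]
The involution $\beta\mapsto s_\alpha\theta\beta$ of $\Delta$ preserves both $\beta(\lambda)$ and $\beta(H_\alpha)$. Its fixed points are the roots with $\beta|_\fa\in\R\alpha$. Modulo $2$ we may therefore restrict the sum to the roots with $\beta(\lambda)>0$ and $\beta|_\fa\in\R_{>0}\alpha$.

Apart from $\alpha$ itself, the roots with $\beta|_\fa\in\R_{>0}\alpha$ are complex. They occur in pairs $\{\beta,-\theta\beta\}$. The two members of a pair agree on $H_\alpha$, and by hypothesis exactly one of them is positive on $\lambda$. So the restricted sum is $n_\alpha-1$.
\end{proof}

\begin{proposition}\label{prop-essential-matched}
Every essential class is matched to a simple module.
\end{proposition}

\begin{proof}
Let $\sigma=\sigma(\lambda,E)$ be essential. By Corollary~\ref{cor-density}, the roots that vanish on $\lambda$ are exactly the real roots. By the same corollary and Lemma~\ref{lem-sign}, the representation $\delta=E\otimes\det(\fu_\fs)^{-1}$ of $T_M$ satisfies
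\begin{equation}\label{eq-delta}
\delta(\gamma_\alpha)=-1\qquad\text{for every real root }\alpha .
\end{equation}

We show first that $\lambda$ is $K$-regular. Suppose that two real roots $\alpha$ and $\beta$ are neither proportional nor orthogonal. After exchanging them if necessary, $\beta(H_\alpha)=\pm1$, and so $\Ad(\gamma_\alpha)Z_\beta=-Z_\beta$. Put $k_\beta=\exp(\frac\pi2Z_\beta)$. Then
\[
k_\beta\gamma_\alpha k_\beta^{-1}
=k_\beta\,(\gamma_\alpha k_\beta^{-1}\gamma_\alpha^{-1})\,\gamma_\alpha
=\gamma_\beta\gamma_\alpha .
\]
But $k_\beta$ represents the reflection $s_\beta$, so the left side is $\gamma_{s_\beta\alpha}^{\pm1}$. Applying $\delta$ gives $-1=1$, which is absurd. The positive real roots $\alpha_1,\dots,\alpha_q$ are therefore pairwise orthogonal, and the derived algebra of $\fg^\lambda$ is a sum of $q$ copies of $\mathfrak{sl}(2,\R)$. Writing $Z_j=Z_{\alpha_j}$ and $\gamma_j=\gamma_{\alpha_j}$, we find that
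\[
\ft:=\fk^\lambda=\ft_M\oplus\R Z_1\oplus\dots\oplus\R Z_q
\]
is abelian. So Lemma~\ref{lem-centralizer} applies. In particular $T_M$ is abelian and $E$ is a character.

Choose the signs of the $\beta_j$ so that $\beta_j(Z_j)=2i$, and put
\[
\xi=\lambda-\rho(\fu_\fk)+\rho(\fu_\fs)+\tfrac12(\beta_1+\dots+\beta_q).
\]
We claim that $\xi$ is the differential of a character of $T$ that restricts to $E$. On $\ft_M$ it equals $\lambda^\flat$, which is the differential of $E$. Next, $\lambda(Z_j)=0$, and $Z_j$ has trace zero on $\fu$, because $\fu$ is a module for $\fl_j$. So $\xi(Z_j)=\operatorname{Trace}(\ad Z_j|\fu_\fs)+i$, and by \eqref{eq-delta},
\[
e^{\pi\xi(Z_j)}=-\det\bigl(\Ad\gamma_j\,|\,\fu_\fs\bigr)=E(\gamma_j).
\]
Hence $e^{\xi(X)}=E(\exp X)$ for all $X$ in
\[
\ft_M\oplus\pi\Z Z_1\oplus\dots\oplus\pi\Z Z_q=\{X\in\ft:\exp X\in T_M\}.
\]
This group contains the kernel of $\exp\colon\ft\to T$, and the claim follows.

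The weight $\lambda-\rho(\fu_\fk)$ differs from $\xi$ by a weight of $\Sigma$, so it is algebraically integral for $\fk$. It is dominant, because $\lambda$ is strictly dominant. Let $V$ be the irreducible representation of $\fk$ with this highest weight. Every weight of $\Sigma\otimes V$ differs from $\xi$ by a sum of weights of $T$ in $\fg_\C$, so $\Sigma\otimes V$ integrates to $K$. It is the dual of a simple module $S$ with parameter $\lambda$, and $\chi_S=E$ by \eqref{eq-weights}. By Proposition~\ref{prop-kernel}, $S$ is matched to $\sigma$.
\end{proof}

Corollary~\ref{cor-unique} and Propositions~\ref{prop-clifford} and \ref{prop-essential-matched} prove Theorem~\ref{thm-connected}. They also prove Theorem~\ref{thm-algebra} for connected groups.

\begin{remark}
Proposition~\ref{prop-essential-matched} is the only step that uses the explicit formula in Theorem~\ref{thm-density}. If one is willing to quote the surjectivity of the Connes-Kasparov map \cite{Laf02,CEN03}, the proposition has a second proof. An essential summand has nonzero $K$-theory by Theorem~\ref{thm-k-summands}, whereas every index vanishes on an unmatched summand.
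\end{remark}

\section{Proof of the Matching Theorem for Disconnected Groups}
\label{sec-disconnected}

Now let $G$ be arbitrary. A superscript $0$ will indicate an object formed for $G_0$.

\subsection*{The Dirac Bimodule}

Let $\cH_{\sigma,\mathrm{fin}}$ be the space of $K$-finite vectors. On $\cH_{\sigma,\mathrm{fin}}\otimes\Cliff(\fs)$, define Dirac operators by letting $\Cliff(\fs)$ act on itself by left multiplication. They commute with the diagonal action of $K$ and with right multiplication by $\Cliff(\fs)$. In this section $\Hom_{K,\fs}$ denotes maps that commute with these last two actions.

Let $\cD_\sigma$ be the kernel of the Dirac operator at $\varphi=0$. The $K$-equivariant right Clifford modules are semisimple, and the simple ones are the duals $S^*$ of the simple modules. The multiplicity space of $S^*$ in a right module $Y$ is $[Y\otimes_{\Cliff(\fs)}S]^K$. For $Y=\cH_{\sigma,\mathrm{fin}}\otimes\Cliff(\fs)$ this is $[\cH_\sigma\otimes S]^K$, and so
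\[
\cD_\sigma\cong\bigoplus_{S\ \mathrm{simple}}\cN_\sigma(S)\otimes S^* .
\]
The operators $c(\varphi)$ and $U_w\otimes I$ act on $\cD_\sigma$ through the first factors. Theorem~\ref{thm-algebra} is therefore equivalent to the following three assertions:
\begin{enumerate}[\rm (a)]
\item Every simple module is matched to some class.
\item If $[P,\sigma]\neq[P',\sigma']$, then $\Hom_{K,\fs}(\cD_\sigma,\cD_{\sigma'})=0$.
\item The space $\cD_\sigma$ is nonzero if and only if $[P,\sigma]$ is essential, and in that case $\cA_\sigma\to\End_{K,\fs}(\cD_\sigma)$ is an isomorphism.
\end{enumerate}
We have proved them for $G_0$.

\subsection*{Completion of the Proof}

The Dirac operators preserve the decomposition \eqref{eq-cosets}. So $\cD_\sigma=\bigoplus_x\cD_{\sigma,x}$, where $K$ permutes the summands transitively, and $\cD_{\sigma,kK_0}\cong\cD^0_{k\sigma}$. Frobenius reciprocity gives $\cN_\sigma(S)\cong\cN^0_\sigma(S|_{K_0})$, which proves (a). It also gives
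\begin{equation}\label{eq-mackey}
\Hom_{K,\fs}(\cD_\sigma,\cD_{\sigma'})\cong
\bigoplus_{kK_0\in K/K_0}\Hom_{K_0,\fs}\bigl(\cD^0_\sigma,\cD^0_{k\sigma'}\bigr).
\end{equation}
A summand on the right is zero unless $k\sigma'$ is associate to $\sigma$ in $G_0$. This proves (b).

The space $\cD_\sigma$ is nonzero if and only if $\cD^0_\sigma$ is. By Lemma~\ref{lem-disconnected-ks}, a pair is essential for $G$ if and only if it is essential for $G_0$. This proves the first half of (c).

Suppose that $[P,\sigma]$ is essential, and take $\sigma'=\sigma$ in \eqref{eq-mackey}. The summand indexed by $x$ consists of the endomorphisms that map $\cD_{\sigma,e}$ into $\cD_{\sigma,x}$. It is zero unless $x$ lies in the image of $W_\sigma$, which is $W_\sigma/W^0_\sigma$. The summand indexed by the identity coset is $\End_{K_0,\fs}(\cD^0_\sigma)$, and the subalgebra $\cA^0_\sigma\subseteq\cA_\sigma$ maps isomorphically onto it. For $w\in W_\sigma$, the invertible operator $U_w$ lies in the summand indexed by the coset of $w^{-1}$. Composition with $U_w$ is therefore a bijection from the identity summand onto that one. Hence
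\[
\End_{K,\fs}(\cD_\sigma)=\bigoplus_{w\in W_\sigma/W^0_\sigma}U_w\,\cA^0_\sigma=\cA_\sigma .
\]
This proves (c). Theorem~\ref{thm-algebra} follows, and with it Theorems~\ref{thm-matching} and \ref{thm-ck}. \qed

\begin{thebibliography}{CHST24}

\bibitem[ABS64]{ABS64} M.~F. Atiyah, R.~Bott and A.~Shapiro, Clifford modules, \emph{Topology} 3 (1964), suppl.~1, 3--38.

\bibitem[Afg19]{Afg19} A.~Afgoustidis, On the analogy between real reductive groups and Cartan motion groups: a proof of the Connes-Kasparov isomorphism, \emph{J. Funct. Anal.} 277 (2019), 2237--2258.

\bibitem[AS77]{AS77} M.~F. Atiyah and W.~Schmid, A geometric construction of the discrete series for semisimple Lie groups, \emph{Invent. Math.} 42 (1977), 1--62; erratum, 54 (1979), 189--192.

\bibitem[BHY24]{BHY24} J.~Bradd, N.~Higson and R.~Yuncken, Operator $K$-theory and tempiric representations, arXiv:2412.18924.

\bibitem[CC26]{CC26} P.~Clare and T.~Crisp, Reduced $C^*$-algebras and $K$-theory for reductive $p$-adic groups, arXiv:2603.29965.

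\bibitem[CCH16]{CCH16} P.~Clare, T.~Crisp and N.~Higson, Parabolic induction and restriction via $C^*$-algebras and Hilbert $C^*$-modules, \emph{Compos. Math.} 152 (2016), 1286--1318.

\bibitem[CEN03]{CEN03} J.~Chabert, S.~Echterhoff and R.~Nest, The Connes-Kasparov conjecture for almost connected groups and for linear $p$-adic groups, \emph{Publ. Math. Inst. Hautes \'Etudes Sci.} 97 (2003), 239--278.

\bibitem[CHS24]{CHS24} P.~Clare, N.~Higson and Y.~Song, On the Connes-Kasparov isomorphism, II, \emph{Jpn. J. Math.} 19 (2024); arXiv:2202.02857.

\bibitem[CHST24]{CHST24} P.~Clare, N.~Higson, Y.~Song and X.~Tang, On the Connes-Kasparov isomorphism, I, \emph{Jpn. J. Math.} 19 (2024); arXiv:2202.02855.

\bibitem[DH15]{DH15} C.-P. Dong and J.-S. Huang, Dirac cohomology of cohomologically induced modules for reductive Lie groups, \emph{Amer. J. Math.} 137 (2015), 37--60.

\bibitem[Dix77]{Dix77} J.~Dixmier, \emph{$C^*$-algebras}, North-Holland, 1977.

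\bibitem[EP09]{EP09} S.~Echterhoff and O.~Pfante, Equivariant $K$-theory of finite dimensional real vector spaces, \emph{M\"unster J. Math.} 2 (2009), 65--94.

\bibitem[GS02]{GS02} S.~Goette and U.~Semmelmann, The point spectrum of the Dirac operator on noncompact symmetric spaces, \emph{Proc. Amer. Math. Soc.} 130 (2002), 915--923.

\bibitem[HC75]{HC75} Harish-Chandra, Harmonic analysis on real reductive groups I, \emph{J. Funct. Anal.} 19 (1975), 104--204.

\bibitem[HC76]{HC76} Harish-Chandra, Harmonic analysis on real reductive groups III, \emph{Ann. of Math.} 104 (1976), 117--201.

\bibitem[HW86]{HW86} R.~A. Herb and J.~A. Wolf, The Plancherel theorem for general semisimple groups, \emph{Compositio Math.} 57 (1986), 271--355.

\bibitem[Kar02]{Kar02} M.~Karoubi, Equivariant $K$-theory of real vector spaces and real projective spaces, \emph{Topology Appl.} 122 (2002), 531--546.

\bibitem[Kas80]{Kas80} G.~G. Kasparov, The operator $K$-functor and extensions of $C^*$-algebras, \emph{Izv. Akad. Nauk SSSR Ser. Mat.} 44 (1980), 571--636.

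\bibitem[Kna82]{Kna82} A.~W. Knapp, Commutativity of intertwining operators for semisimple groups, \emph{Compositio Math.} 46 (1982), 33--84.

\bibitem[KS80]{KS80} A.~W. Knapp and E.~M. Stein, Intertwining operators for semisimple groups, II, \emph{Invent. Math.} 60 (1980), 9--84.

\bibitem[Laf02]{Laf02} V.~Lafforgue, $K$-th\'eorie bivariante pour les alg\`ebres de Banach et conjecture de Baum-Connes, \emph{Invent. Math.} 149 (2002), 1--95.

\bibitem[Lue17]{Lue17} K.~Luecke, Character formulas from matrix factorizations, arXiv:1704.00089.

\bibitem[Par72]{Par72} R.~Parthasarathy, Dirac operator and the discrete series, \emph{Ann. of Math.} 96 (1972), 1--30.

\bibitem[Vog81]{Vog81} D.~A. Vogan, Jr., \emph{Representations of Real Reductive Lie Groups}, Birkh\"auser, 1981.

\bibitem[Wal88]{Wal88} N.~R. Wallach, \emph{Real Reductive Groups I}, Academic Press, 1988.

\bibitem[Wal92]{Wal92} N.~R. Wallach, \emph{Real Reductive Groups II}, Academic Press, 1992.

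\bibitem[Was87]{Was87} A.~Wassermann, Une d\'emonstration de la conjecture de Connes-Kasparov pour les groupes de Lie lin\'eaires connexes r\'eductifs, \emph{C. R. Acad. Sci. Paris S\'er. I Math.} 304 (1987), 559--562.

\end{thebibliography}

\end{document}
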